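\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Lehn's formula and the theorem of Maulik and Negu\c{t}]{A short proof of Lehn's formula in Chow and of the theorem of Maulik and Negu\c{t} for K3 surfaces}
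\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Hilbert scheme of points on a K3 surface, Maulik and Negu\c{t} proved that the subring of the Chow ring generated by small tautological classes injects into cohomology. Their theorem contains Beauville's weak splitting conjecture for these varieties. We give a short proof of the full theorem. The main step is a dimension count, which shows that Lehn's formula in cohomology implies the same formula in Chow. Neither the $W_{1+\infty}$ algebra nor the classification of Virasoro modules is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be a projective K3 surface over $\BC$ (other algebraically closed fields of characteristic $0$ are treated in Subsection \ref{sub:field}). Chow groups $A^*$ and cohomology groups $H^*$ have rational coefficients. Write $\Hilb_n$ for the Hilbert scheme of $n$ points on $S$, which is smooth and projective of dimension $2n$. Let $\CZ_n \subset \Hilb_n \times S$ be the universal subscheme, and let $\pi_1,\pi_2$ be the projections of $\Hilb_n \times S$ to its factors. If $R(S)$ denotes the subring of $A^*(S)$ generated by divisors, the \emph{small tautological classes} are:
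\begin{equation}
\label{eqn:small}
G_k(\gamma) = \pi_{1*} \Big[ \ch_k(\CO_{\CZ_n}) \cdot \pi_2^*(\gamma) \Big] \in A^*(\Hilb_n), \qquad k \geq 0, \ \gamma \in R(S).
\end{equation}
The purpose of this paper is to give a short proof of \cite[Theorem 1.2]{MN}:

\begin{theorem}[Maulik--Negu\c{t}]
\label{thm:main}
For every $S$ and every $n$, the subring of $A^*(\Hilb_n)$ generated by the classes \eqref{eqn:small} maps injectively to $H^*(\Hilb_n)$.
\end{theorem}

\noindent Beauville \cite{B} conjectured that the subring generated by divisors injects into cohomology for any projective hyperk\"ahler variety, and Voisin \cite{V} extended the conjecture by adjoining the Chern classes of the tangent bundle. For $\Hilb_n$, the extended conjecture is known when $n$ is small relative to the rank of the transcendental lattice (\cite{V}), and when the motive of $S$ is finite-dimensional (\cite{Y}). Theorem \ref{thm:main} gives Beauville's conjecture for all $S$ and $n$, since $A^1(\Hilb_n)$ is spanned by $G_3(1)$ and the classes $G_2(\gamma)$ with $\gamma \in A^1(S)$ (\cite{Fo}).

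\subsection{}
The proof in \cite{MN} places all products of the classes \eqref{eqn:small} in the subspace:
$$
V \subset A^*(\Hilb) = \bigoplus_{n \geq 0} A^*(\Hilb_n)
$$
generated from $A^*(\Hilb_0)$ by certain Heisenberg and Virasoro operators, and then shows that $V$ injects into cohomology. It has three parts:
\begin{enumerate}
\item a proof of Lehn's formula \cite{L} in Chow, through excess intersection theory on schemes of triples of nested ideals and on their fiber products;
\item a lift to Chow of the $W_{1+\infty}$ action of Li--Qin--Wang \cite{LQW}, which expresses multiplication by every $G_k(\gamma)$ in terms of Heisenberg operators;
\item the irreducibility of $V$, which rests on the Feigin--Fuchs classification.
\end{enumerate}
Oberdieck \cite{O} replaced (2) and (3) by the action of a finite-dimensional Lie algebra. His argument applies to the subring generated by divisors, and it takes (1) from \cite{MN}.

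We keep the space $V$ of Maulik and Negu\c{t}, and replace all three parts. In place of (2), we observe that one exact sequence reduces all the $G_k(\gamma)$ to the divisor $G_3(1)$. In place of (3), we read off the leading terms of a spanning set of $V$.

\subsection{}
It remains to discuss (1), which is the main geometric difficulty in \cite{MN}. Let $\fd$ be the operator of multiplication by $G_3(1)$, let $\fq_m$ be the Nakajima operators (see Subsection \ref{sub:nakajima}), and let $\Delta_{123} \in A^*(S^3)$ be the small diagonal. We need only the following consequence of \cite[Theorem 1.6]{MN}, which we will prove independently.

\begin{theorem}
\label{thm:lehn}
As operators on $A^*(\Hilb)$, we have:
\begin{equation}
\label{eqn:lehn}
\fd = - \frac 16 \sum_{a+b+m = 0} \fq_a \fq_b \fq_m (\Delta_{123}).
\end{equation}
\end{theorem}

\noindent In cohomology, this is Lehn's theorem. As pointed out in \cite{MN}, his proof does not carry over to Chow groups, which are not irreducible under the Heisenberg algebra. Our main observation is that his \emph{statement} does carry over. Write $|\xi|$ for the $0$-cycle underlying a finite subscheme $\xi \subset S$. Both sides of \eqref{eqn:lehn} are given by cycles of dimension $2n-1$ on the $2n$-dimensional closed set:
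$$
W_n = \Big\{ (\xi,\xi') \text{ such that } |\xi| = |\xi'| \Big\} \subset \Hilb_n \times \Hilb_n,
$$
and cohomology detects all such cycles:

\begin{theorem}
\label{thm:lift}
The cycle class map is injective on the image of $A_{2n-1}(W_n)$ in $A_{2n-1}(\Hilb_n \times \Hilb_n)$.
\end{theorem}

\subsection{}
Besides standard intersection theory and basic facts about Hilbert schemes (including Brian\c{c}on's theorem), we use three published results: the Beauville--Voisin relations \eqref{eqn:bv 1}--\eqref{eqn:bv 2}, the Grojnowski--Nakajima theorem \eqref{eqn:heis} and \eqref{eqn:fock}, and Lehn's theorem in cohomology \eqref{eqn:lehn coh}. No result of \cite{MN} is used. We do not recover the auxiliary Theorems 1.6 and 1.7 of \cite{MN} in their generality, nor the new proof of \eqref{eqn:lehn coh} given there.

Several ideas below are borrowed. The space $V$, and the use of the Beauville--Voisin relation in Proposition \ref{prop:preserve}, come from \cite{MN}. Lemma \ref{lem:difference}, the commutator \eqref{eqn:commutator} and Proposition \ref{prop:lie} are computations from \cite{L} which remain valid in Chow. Passing to leading terms is a familiar device for free field realizations. Finally, Lemma \ref{lem:diagonal} is due to de Cataldo and Migliorini, and the proof of Theorem \ref{thm:lift} takes their support argument \cite[Section 5.1]{dCM} one dimension lower.

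\section{Cycles on a K3 surface and its Hilbert schemes}

\subsection{}
\label{sub:bv}
Let $\langle \cdot, \cdot \rangle$ be the intersection pairing on $S$. By \cite{BV}, there is a class $c \in A^2(S)$ of degree $1$ such that:
\begin{equation}
\label{eqn:bv 1}
R(S) = \BQ \cdot 1 \oplus A^1(S) \oplus \BQ \cdot c, \qquad \td(S) = 1 + 2c,
\end{equation}
and such that the following relation holds in $A^*(S^3)$:
\begin{equation}
\label{eqn:bv 2}
\Delta_{123} = \Delta_{12} c_3 + \Delta_{13} c_2 + \Delta_{23} c_1 - c_1c_2 - c_1c_3 - c_2c_3.
\end{equation}
Here $\Delta \in A^2(S^2)$ is the diagonal, and subscripts on the right indicate the factors from which a class is pulled back. By \eqref{eqn:bv 1} and the Hodge index theorem, $R(S)$ embeds in the $24$-dimensional space $H^*(S)$ as a nondegenerate subspace of dimension $r \leq 22$. We fix an orthogonal basis $\gamma_1,\dots,\gamma_{24}$ of $H^*(S)$ whose first $r$ members are a basis of $R(S)$.

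\subsection{}
\label{sub:support}
A class in $A_d(X)$ is \emph{supported} on a closed subset $T \subset X$ if it comes from $A_d(T)$. On a smooth variety, a product of classes is supported on the intersection of their supports. Hence, for $X,Y,Z$ smooth and projective, the composition of correspondences $\Gamma \in A_d(X \times Y)$ and $\Gamma' \in A_{d'}(Y \times Z)$ has dimension $d+d'-\dim Y$, and is supported on the set-theoretic composition of their supports (\cite[Sections 8.1 and 16.1]{F}). The transpose of $\Gamma$ is denoted by ${}^t\Gamma$.

All operators below are given by correspondences, and identities between them are meant as identities of correspondences. In particular, the operators also act on cohomology, compatibly with the cycle class map.

\subsection{}
Let $\Hilb_{n,n+1}$ be the smooth irreducible variety of pairs $\xi \subset \xi'$ of subschemes of lengths $n$ and $n+1$ (see \cite[Section 1.2]{L}). Let $p_-$, $p_+$, $p_S$ be the maps which send a pair to $\xi$, to $\xi'$, and to the point $|\xi'| - |\xi|$ of $S$. The kernels of $\CO_{\xi'} \to \CO_\xi$ form a line bundle $\CL$, and we let $\ell$ be its first Chern class.

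\begin{lemma}
\label{lem:difference}
Omitting any term with a negative power of $\ell$, we have:
\begin{equation}
\label{eqn:difference}
p_+^* G_k(\gamma) - p_-^* G_k(\gamma) = \frac {\ell^{k-2}}{(k-2)!} \, p_S^*(\gamma) - \frac {2\ell^{k-4}}{(k-4)!} \, p_S^*(c\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma : \Hilb_{n,n+1} \hookrightarrow \Hilb_{n,n+1} \times S$ be the graph of $p_S$. We have the exact sequence:
$$
0 \to \sigma_* \CL \to (p_+ \times \Id)^* \CO_{\CZ_{n+1}} \to (p_- \times \Id)^* \CO_{\CZ_n} \to 0,
$$
in which the pullbacks agree with the derived ones, by flatness of the universal subschemes. The normal bundle of $\sigma$ is $p_S^*T_S$, so Grothendieck--Riemann--Roch gives $\ch(\sigma_*\CL) = \sigma_*(\exp(\ell) \cdot p_S^*(1-2c))$. Now take the part of codimension $k$, multiply by the pullback of $\gamma$ from $S$, and push forward to $\Hilb_{n,n+1}$.
\end{proof}

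\section{Heisenberg and Virasoro operators}

\subsection{}
\label{sub:nakajima}
For $m > 0$, consider the triples $(\xi, \xi \sqcup \eta, x) \in \Hilb_n \times \Hilb_{n+m} \times S$, where $\eta$ has length $m$ and is concentrated at a point $x \notin \xi$. The closure of this locus is irreducible of dimension $2n+m+1$, and it equals $\Hilb_{n,n+1}$ if $m = 1$. As $n$ varies, these closures define the Nakajima operator:
$$
\fq_m : A^*(\Hilb) \to A^*(\Hilb \times S).
$$
Exchanging the two Hilbert schemes and multiplying by $(-1)^m$ defines $\fq_{-m}$. Put $\fq_0 = 0$. A product $\fq_{m_1} \cdots \fq_{m_k}$ takes values in $A^*(\Hilb \times S^k)$, with one copy of $S$ for each operator. Multiplying by a class $\Gamma \in A^*(S^k)$ and pushing forward to $\Hilb$ gives an endomorphism $\fq_{m_1} \cdots \fq_{m_k}(\Gamma)$ of $A^*(\Hilb)$.

Let $n' = n + \sum m_i$. By Subsection \ref{sub:support} and induction on $k$, the class $\fq_{m_1} \cdots \fq_{m_k}$ on $\Hilb_n \times \Hilb_{n'} \times S^k$ has:
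\begin{equation}
\label{eqn:support}
\text{dimension } n+n'+k \quad \text{and support in} \quad \Big\{ |\xi'| = |\xi| + \sum m_i x_i \Big\}.
\end{equation}
The Heisenberg relations of Grojnowski and Nakajima (\cite{G}, \cite{N1}) are identities of Chow correspondences (\cite[Theorem 8.13 and Remark 8.15 (2)]{N2}):
\begin{equation}
\label{eqn:heis}
[\fq_a, \fq_b] = a \, \delta_{a+b,0} \cdot \Id \times \Delta,
\end{equation}
where each operator keeps its own copy of $S$ when the order is changed.

Three nonzero integers $a,b,m$ with sum $0$ contain no opposite pair, so $\fq_a,\fq_b,\fq_m$ commute. Moving the negative indices to the right, we see that only finitely many such products are nonzero on a given $\Hilb_n$. Thus the sum in \eqref{eqn:lehn} makes sense.

\subsection{}
Let $v$ be the fundamental class of the point $\Hilb_0$. We recall two facts about $H^*(\Hilb) = \bigoplus_n H^*(\Hilb_n)$. First, by \cite{G} and \cite{N1}, there is an isomorphism of vector spaces:
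\begin{equation}
\label{eqn:fock}
H^*(\Hilb) \cong \BQ \big[ x_{m,i} \big]_{m \geq 1, \ 1 \leq i \leq 24}
\end{equation}
under which $v = 1$ and $\fq_m(\gamma_i)$ is multiplication by $x_{m,i}$ for $m>0$. By \eqref{eqn:heis}, the operator $\fq_{-m}(\gamma_i)$ is then a constant multiple of $\partial / \partial x_{m,i}$.

Second, $G_3(1)$ is the first Chern class of $\pi_{1*}\CO_{\CZ_n}$ by Grothendieck--Riemann--Roch, so $\fd$ is Lehn's boundary operator. As $S$ has trivial canonical class, \cite[equation (1) and Theorem 3.10]{L} states that:
\begin{equation}
\label{eqn:lehn coh}
[\fd, \fq_m(\gamma)] = \frac m2 \sum_{a+b = m} \fq_a \fq_b(\Delta_*\gamma) \qquad \text{on } H^*(\Hilb)
\end{equation}
for all $m > 0$ and $\gamma \in H^*(S)$, where $\Delta_*$ is push-forward along the diagonal.

\subsection{}
We return to Chow groups. Let $\no{\fq_a\fq_b}$ be the product with the smaller index on the right. By \eqref{eqn:heis}, $\no{\fq_a\fq_b}(\Delta)$ and $\fq_a\fq_b(\Delta)$ differ by a scalar. The Virasoro operators are the following sums, which are finite on each $\Hilb_n$:
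$$
L_m = \frac 12 \sum_{a+b = m} \no{\fq_a \fq_b} (\Delta), \qquad m \in \BZ.
$$

\begin{proposition}
\label{prop:lie}
The operators $\Id$, $\fq_m(\gamma)$ and $L_m$, for $m \in \BZ$ and $\gamma \in R(S)$, span a Lie algebra $\fg$ of endomorphisms of $A^*(\Hilb)$.
\end{proposition}

\begin{proof}
Relation \eqref{eqn:heis} gives $[\fq_a\fq_b(\Delta), \fq_k] = a \delta_{a+k,0} \fq_b + b \delta_{b+k,0} \fq_a$, and therefore $[L_m, \fq_k] = -k \fq_{m+k}$. It remains to compute $[L_m,L_k]$. The Leibniz rule gives:
$$
[L_m, \no{\fq_a\fq_b}(\Delta)] = - a \, \no{\fq_{a+m}\fq_b}(\Delta) - b \, \no{\fq_a\fq_{b+m}}(\Delta) + \text{scalar}.
$$
Sum this over $a+b = k$. Only finitely many of the scalars are nonzero, as one sees by applying both sides to $v$. The result is $[L_m,L_k] = (m-k)L_{m+k} + \text{scalar}$.
\end{proof}

\section{Proof of the main theorem}

\subsection{}
Let $V = U(\fg) \cdot v \subset A^*(\Hilb)$. In this section we assume Theorem \ref{thm:lehn}, whose proof is given in Section \ref{sec:geometry}.

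\begin{proposition}
\label{prop:preserve}
The operator $\fd$ preserves $V$.
\end{proposition}

\begin{proof}
Substitute \eqref{eqn:bv 2} into \eqref{eqn:lehn}. Since the three operators in each summand commute, we obtain:
$$
\fd = - \sum_{m \neq 0} \fq_m(c) L_{-m} + \frac 12 \sum_{a+b+m = 0} \fq_a(c) \fq_b(c) \fq_m(1).
$$
Every term preserves $V$, and only finitely many act nontrivially on a given vector.
\end{proof}

\begin{corollary}
\label{cor:contains}
For every $n$, the subring of $A^*(\Hilb_n)$ generated by the small tautological classes is contained in $V$.
\end{corollary}

\begin{proof}
Let $\fG_k(\gamma)$ be multiplication by $G_k(\gamma)$. For $j \geq 0$ and $\beta \in R(S)$, define an endomorphism of $A^*(\Hilb)$ by:
$$
e_j(\beta) w = p_{+*} \Big[ \ell^j \cdot p_S^*(\beta) \cdot p_-^*(w) \Big],
$$
so that $e_0(\beta) = \fq_1(\beta)$. Lemma \ref{lem:difference} and the projection formula give:
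\begin{equation}
\label{eqn:commutator}
[\fG_k(\gamma), e_j(\beta)] = \frac {e_{j+k-2}(\gamma\beta)}{(k-2)!} - \frac {2 e_{j+k-4}(c\gamma\beta)}{(k-4)!},
\end{equation}
where a term is omitted if it involves the factorial of a negative number. In particular, $[\fd, e_j(\beta)] = e_{j+1}(\beta)$. By Proposition \ref{prop:preserve} and induction on $j$, all the $e_j(\beta)$ preserve $V$. So $V$ contains the span $V'$ of the vectors:
$$
e_{j_1}(\beta_1) \cdots e_{j_n}(\beta_n) v, \qquad n \geq 0, \ j_i \geq 0, \ \beta_i \in R(S).
$$
For $\gamma \in R(S)$, the operator $\fG_k(\gamma)$ kills $v$, so it preserves $V'$ by \eqref{eqn:commutator}. Moreover, $V'$ contains the unit of $A^*(\Hilb_n)$. Indeed, this unit equals $e_0(1)^n v / n!$, because $p_+ : \Hilb_{n-1,n} \to \Hilb_n$ is generically finite of degree $n$. Hence $V'$ contains every product of small tautological classes.
\end{proof}

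\begin{proposition}
\label{prop:injective}
The cycle class map is injective on $V$.
\end{proposition}

\begin{proof}
The vector $v$ is killed by $\fq_m(\gamma)$ for $m \leq 0$. It is also killed by $L_m$ for $m \leq 1$, since no such $m$ is a sum of two positive integers. By the spanning half of the Poincar\'e--Birkhoff--Witt theorem, $V$ is therefore spanned by the vectors:
\begin{equation}
\label{eqn:pbw}
\fq_{n_1}(\gamma_{i_1}) \cdots \fq_{n_s}(\gamma_{i_s}) L_{m_1} \cdots L_{m_t} v,
\end{equation}
where $m_1 \geq \dots \geq m_t \geq 2$, and $(n_1,i_1) \geq \dots \geq (n_s,i_s)$ in the lexicographic order on $\BZ_{>0} \times \{1,\dots,r\}$. It suffices to show that these vectors are linearly independent in cohomology.

Give every variable in \eqref{eqn:fock} degree $1$. For $m \geq 2$, the terms of $L_m$ with a negative index preserve the degree. The remaining terms add up to multiplication by:
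$$
Q_m = \sum_{i=1}^{24} \frac 1{2\langle \gamma_i, \gamma_i \rangle} \sum_{a=1}^{m-1} x_{a,i} \, x_{m-a,i}.
$$
Thus the cohomology class of \eqref{eqn:pbw} is a polynomial whose top-degree part is:
\begin{equation}
\label{eqn:leading}
x_{n_1,i_1} \cdots x_{n_s,i_s} Q_{m_1} \cdots Q_{m_t}.
\end{equation}
The variable $x_{m-1,24}$ occurs in $Q_m$. It does not occur in $Q_2,\dots,Q_{m-1}$, and it is not one of the $x_{n,i}$ with $i \leq r$, because $r < 24$. Hence the $x_{n,i}$ with $i \leq r$, together with $Q_2,Q_3,\dots$, are algebraically independent. The products \eqref{eqn:leading} are distinct monomials in these elements, so they are linearly independent. A nontrivial linear relation among the classes of \eqref{eqn:pbw} would give one among the products \eqref{eqn:leading}, by taking the terms with $s+2t$ maximal. So there is no such relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
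Combine Corollary \ref{cor:contains} and Proposition \ref{prop:injective}.
\end{proof}

\subsection{}
\label{sub:field}
Theorem \ref{thm:main} over any algebraically closed field of characteristic $0$, with \'etale cohomology, follows from the complex case. The surface $S$ and any given polynomial in the classes \eqref{eqn:small} are defined over a countable algebraically closed subfield, which embeds in $\BC$. An extension of algebraically closed fields induces an injection on rational Chow groups and an isomorphism on \'etale cohomology, so it affects neither the vanishing of a class nor that of its image in cohomology.

\section{The geometry of the Hilbert--Chow morphism}
\label{sec:geometry}

\subsection{}
We now prove Theorems \ref{thm:lift} and \ref{thm:lehn}. Both are trivial on $\Hilb_0$, so fix $n \geq 1$. For a partition $\lambda = (\lambda_1 \geq \dots \geq \lambda_k)$ of $n$, regard the class:
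$$
\Gamma_\lambda = \fq_{\lambda_1} \cdots \fq_{\lambda_k} v \in A_{n+k}(\Hilb_n \times S^k)
$$
as a correspondence from $S^k$ to $\Hilb_n$. By \eqref{eqn:support}, it is supported on the locus $|\xi| = \sum \lambda_i x_i$. By \eqref{eqn:heis}, it is invariant under the group $\Sigma_\lambda$ of permutations of the factors of $S^k$ which preserve the function $i \mapsto \lambda_i$.

The next statement is \cite[Proposition 6.1.5]{dCM}, written in terms of Nakajima operators as in \cite[Section 2]{NOY}. We include the short proof.

\begin{lemma}
\label{lem:diagonal}
The class of the diagonal of $\Hilb_n$ equals $\sum_{\lambda} a_\lambda \, \Gamma_\lambda \circ {}^t\Gamma_\lambda$ for some $a_\lambda \in \BQ$, where $\lambda$ runs over the partitions of $n$.
\end{lemma}

\begin{proof}
The cycles $\sum \lambda_i x_i$ with distinct $x_i$ form an irreducible stratum of dimension $2k$ in the $n$-th symmetric power of $S$. Over this stratum, the fibers of the proper map $\xi \mapsto |\xi|$ are irreducible of dimension $n-k$, by Brian\c{c}on's theorem \cite{Br}. So the part of $W_n$ lying over it is irreducible of dimension $2n$. Hence the dimension of $A_{2n}(W_n)$ is the number of partitions of $n$. The diagonal and the classes $\Gamma_\lambda \circ {}^t\Gamma_\lambda$ all come from $A_{2n}(W_n)$, so it suffices to show that the latter are linearly independent.

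By \eqref{eqn:fock}, $H^*(\Hilb_n)$ is the direct sum of the images of the $\Gamma_\lambda$. We therefore only need each $\Gamma_\lambda \circ {}^t\Gamma_\lambda$ to be nonzero on cohomology. As ${}^t\Gamma_\lambda = (-1)^n \fq_{-\lambda_1} \cdots \fq_{-\lambda_k}$, relation \eqref{eqn:heis} shows that $\Gamma_\lambda \circ {}^t\Gamma_\lambda$ multiplies the nonzero vector $\fq_{\lambda_1}(1) \cdots \fq_{\lambda_k}(1)v$ by $\pm |\Sigma_\lambda| \prod \lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $E \in A_{2n-1}(\Hilb_n \times \Hilb_n)$ be homologically trivial and supported on $W_n$. For partitions $\lambda$ and $\mu$ of $n$, with $k$ and $l$ parts, put:
$$
E_{\lambda\mu} = {}^t\Gamma_\mu \circ E \circ \Gamma_\lambda \in A_{k+l-1}(S^k \times S^l).
$$
Lemma \ref{lem:diagonal} gives $E = \sum a_\lambda a_\mu \, \Gamma_\mu \circ E_{\lambda\mu} \circ {}^t\Gamma_\lambda$, so it suffices to prove that $E_{\lambda\mu} = 0$. This class is homologically trivial and invariant under $\Sigma = \Sigma_\lambda \times \Sigma_\mu$. By Subsection \ref{sub:support}, it is supported on:
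$$
F = \Big\{ (x,y) \in S^k \times S^l \text{ such that } \sum \lambda_i x_i = \sum \mu_j y_j \Big\}.
$$

Give the coordinate $x_i$ weight $\lambda_i$, and the coordinate $y_j$ weight $-\mu_j$. Call a division $P$ of the $k+l$ coordinates into blocks \emph{balanced} if each block has total weight $0$. Let $D_P \subset S^k \times S^l$ be the locus where coordinates in the same block are equal. Then $F$ is the union of the $D_P$ over all balanced $P$. Each block has at least two elements, and $\dim D_P$ is twice the number of blocks, so $\dim D_P \leq k+l$. Only those $D_P$ of dimension at least $k+l-1$ can contribute to $E_{\lambda\mu}$. Call these \emph{large}. If there are none, then $E_{\lambda\mu} = 0$. Otherwise, we are in one of two cases.

\begin{enumerate}
\item[(a)] \emph{$k+l$ is even.} For a large $D_P$, all blocks are pairs. Hence $\lambda = \mu$, and the large $D_P$ are the graphs of the elements of $\Sigma_\lambda$.

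\item[(b)] \emph{$k+l$ is odd.} For a large $D_P$, one block is a triple and the others are pairs. Hence one of $\lambda,\mu$ is obtained from the other by merging two parts $a,b$ into $a+b$. The unordered pair $a,b$ does not depend on $P$: it is what remains of the longer partition after cancelling the parts common to $\lambda$ and $\mu$, with multiplicity.
\end{enumerate}

\noindent In both cases the list of blocks, each recorded by its weights, is the same for all large $D_P$. So $\Sigma$ permutes the large $D_P$ transitively. Fix one of them, $\iota : D \hookrightarrow S^k \times S^l$. Averaging over $\Sigma$ a cycle on $F$ which represents $E_{\lambda\mu}$, we obtain:
\begin{equation}
\label{eqn:average}
E_{\lambda\mu} = \sum_{g \in \Sigma} g_* \iota_* (\alpha) \qquad \text{for some } \alpha \in A_{k+l-1}(D).
\end{equation}

In case (a), take $D \cong S^k$ to be the diagonal, so that $\alpha$ is a divisor class on $S^k$. Replacing $\alpha$ by its average under $\Sigma_\lambda$ does not change \eqref{eqn:average}. After this replacement, the push-forward of $E_{\lambda\mu}$ to the first factor $S^k$ is $|\Sigma| \cdot \alpha$. Thus $\alpha$ is a homologically trivial divisor class. Since $H^1(S^k,\CO) = 0$, we conclude that $\alpha = 0$.

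In case (b), we have $\dim D = k+l-1$, so $\alpha = t[D]$ with $t \in \BQ$. Then \eqref{eqn:average} is $t$ times a nonzero effective cycle. Such a cycle has positive degree with respect to an ample class, so homological triviality forces $t = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lehn}]
Let $\fc$ be the right-hand side of \eqref{eqn:lehn}. For $m>0$ and $\gamma \in H^*(S)$, relation \eqref{eqn:heis} gives:
$$
[\fc, \fq_m(\gamma)] = - \frac 16 \cdot 3 \cdot (-m) \sum_{a+b = m} \fq_a\fq_b(\Delta_*\gamma) \qquad \text{on } H^*(\Hilb).
$$
Comparing with \eqref{eqn:lehn coh}, we see that $\fd - \fc$ commutes with all these $\fq_m(\gamma)$. It also kills $v$, so it vanishes on $H^*(\Hilb)$ by \eqref{eqn:fock}. By the K\"unneth formula and Poincar\'e duality, the correspondence $\fd - \fc$ on $\Hilb_n \times \Hilb_n$ is homologically trivial.

The correspondence $\fd$ is a divisor class on the diagonal, so it has dimension $2n-1$ and is supported on $W_n$. For $a+b+m = 0$, formula \eqref{eqn:support} says that $\fq_a\fq_b\fq_m$ has dimension $2n+3$ and is supported on the locus:
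$$
|\xi'| = |\xi| + ax_1 + bx_2 + mx_3.
$$
Intersecting with $\Delta_{123}$ lowers the dimension by $4$ and imposes $x_1 = x_2 = x_3$, hence $|\xi'| = |\xi|$. So $\fc$ also has dimension $2n-1$ and is supported on $W_n$. Theorem \ref{thm:lift} now gives $\fd = \fc$.
\end{proof}

\end{document}
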